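\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\newtheorem{alg}{Algorithm}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\title{Efficient inference on mixing probabilities in mixed-membership models: thresholds for sparsity and separation}
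\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Networks whose nodes belong to several communities are often described by the degree-corrected mixed membership (DCMM) model. Asymptotic normality of an estimated membership vector is known when the average degree is at least of order $n^{2/3}$ and the pure nodes are well separated from the mixed ones. For a fixed number of communities and comparable degrees, we determine when such inference is possible. We identify a critical separation $\Delta_*$ as an explicit function of the noise level $\sigma$ of one node and the number $m$ of pure nodes per community. If the separation exceeds a constant multiple of $\Delta_*$, or if $\Delta_*=o(\sigma)$, a polynomial-time estimator is asymptotically normal with the efficient covariance, and this covariance can be estimated. In particular, when $\log(n/m)=o(\log^{3/4}n)$, no separation is needed and the signal-to-noise ratio may diverge arbitrarily slowly. If the separation is below a smaller multiple of $\Delta_*$, the minimax error is of order $\sigma+\Delta_*$, and no estimator is uniformly asymptotically normal at scale $\sigma$ unless $\Delta_*=o(\sigma)$.
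\end{abstract}

\section{Introduction}
In citation, financial and social networks, a node often takes part in more than one community, and some nodes are more active than others. Mixed membership models \cite{ABFX} capture the first feature and degree correction \cite{KN} captures the second. The DCMM model \cite{JKL} has both. It gives node $i$ a degree parameter $\theta_i$ and a probability vector $\pi_i$ over $K$ communities. The communities are identified through their \emph{pure} nodes, whose membership vectors are vertices of the probability simplex.

Bhattacharya, Fan and Hou \cite[Theorems 6 and 7]{BFH} obtained a linear expansion and a central limit theorem for a version of the Mixed-SCORE estimator of $\pi_i$. Suppose that all $\theta_i$ are of order $\vartheta$, and that the nonleading eigenvalues of the community connectivity matrix have magnitude of order $\beta$. The noise level of one node is then $\sigma=(n\vartheta^2\beta^2)^{-1/2}$, and $\sigma\to0$ is necessary for consistent estimation \cite{JK}. The theorems in \cite{BFH} assume $n\vartheta^6\beta^2\gtrsim1$, so the average degree $n\vartheta^2$ must be at least of order $n^{2/3}$. They also assume that each mixed node is at distance
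\[
\Delta\gtrsim\sigma\sqrt{\log n}+\frac{\log n}{\sqrt n\,\vartheta^2}
\]
from the vertices. How sparse may the network really be? Is a separation between pure and mixed nodes needed? And what is the smallest possible variance?

We answer these three questions. If each community has at least $m$ pure nodes, define
\begin{equation}\label{eq:crit}
\begin{gathered}
w=\min\{1,\sigma\sqrt{\log n}\},\qquad L=\frac{\log n}{\log(e+\sigma^2\log n)},\qquad \ell=\log\frac{en}{m},\\
\Delta_*=w\min\{1,\ell^2/L^2\}.
\end{gathered}
\end{equation}
We construct an estimator that satisfies a studentized central limit theorem whenever $\sigma\to0$ and either $\Delta\ge C_*\Delta_*$ or $\Delta_*=o(\sigma)$ (Theorems \ref{thm:exp} and \ref{thm:clt}). It uses neither $m$ nor $\Delta$. Apart from the value of the constant $C_*$, the condition cannot be weakened by any estimator (Theorem \ref{thm:lower}). The variance cannot be reduced either (Theorem \ref{thm:eff}).

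Two cases show the range of the result. If $m\le n^{1-c}$, then $\Delta_*\asymp w$. The first term in the separation condition of \cite{BFH} is thus necessary, while the second term and the bound on the degree can be removed. If a fixed fraction of the nodes is pure in each community, the only condition left is $\sigma\to0$. This allows average degrees far below $\log n$.

Three lines of research bear on these results.
\begin{enumerate}
\item Membership estimation: Error rates for $\pi_i$ are studied in \cite{JKL,JK,MSC,KW}, with severe degree heterogeneity in \cite{KW}. The other parameters are treated in \cite{JF}, and improved vertex hunting bounds in \cite{JKMTW}. These papers give rates and no limit laws for $\pi_i$. The test of $\pi_i=\pi_j$ in \cite{FFHL} does not require the vertices. The closest result to ours is \cite{BFH}, and our last step uses the normalization of \cite{JKL}.

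\item Efficient inference in low-rank models: Xie and Xu \cite{XX} showed that variance weighting improves the spectral estimate of a latent position. Xie \cite{Xie} proved rowwise limit theorems for degrees as small as $\log n$, and applied them to the pure nodes of the mixed membership block model. Oracle-efficient rowwise inference in latent factor models is developed in \cite{HG}. We use the same weighting. To avoid entrywise eigenvector bounds, we combine it with split-sample instrumental variables \cite{AK}. Splitting the nodes to get independent views of each node is also the starting point of \cite{AGHK}.

\item Endpoint estimation: Carpentier, Delattre, Roquain and Verzelen \cite{CDRV} considered the smallest of $n$ means of unit-variance Gaussians, when $m\le n/2$ of the means attain it. They found the minimax rate $\log^2(n/m)/\log^{3/2}n$. Their method inverts tests built from Chebyshev polynomials of an exponential, and their lower bound uses moment matching as in \cite{LNS,WY}. Both ideas are essential here, and $\Delta_*/\sigma$ is their rate when $\sigma^2\log n\lesssim1$. What we add is the passage to a cone observed through a Bernoulli network with unknown design, the different rate in sparser networks, and the role of separation.
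\end{enumerate}

Our results have the following limits. We keep $K$ fixed, whereas \cite{BFH} tracks the dependence on $K$, and like \cite{BFH} we assume comparable degrees. The theorems concern a new estimator and a fixed number of nodes at a time. We do not extend the simultaneous multiplier bootstrap of \cite{BFH}. The estimator uses grid searches that take time $n^{O(K^2)}$, and we make no claim about its practical performance.

Section \ref{sec:problem} gives the model and the embedding step. Sections \ref{sec:vh} and \ref{sec:mr} treat vertex hunting and membership reconstruction. Section \ref{sec:dist} contains the distributional theory and Section \ref{sec:lower} the lower bounds. Section \ref{sec:outline} outlines the argument and Section \ref{sec:proofs} gives the proofs.

\section{Problem Formulation}\label{sec:problem}
\subsection{Model setting}
We observe a symmetric adjacency matrix $X$ on the nodes $[n]$. The entries $X_{jl}$, $j<l$, are independent Bernoulli variables with means
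\[
H_{jl}=\theta_j\theta_l\,\pi_j^\top P\pi_l .
\]
We take $X_{jj}=0$, discarding any self-loops, and write $W_{jl}=X_{jl}-H_{jl}$ for $j\ne l$. The matrix $P$ is symmetric with unit diagonal, which is the usual identifiability convention \cite{JKL}. Let $V_k=\{j:\pi_j=e_k\}$ be the set of pure nodes of community $k$. All other nodes are \emph{mixed}.

The numbers $K\ge2$ and $M\ge1$ are fixed. The parameters $\vartheta,\beta\in(0,1]$, $m\ge1$ and $\Delta\in[0,1]$ may depend on $n$. Write $s_k(\cdot)$ for the $k$th largest singular value.

\begin{ass}\label{a:reg}
We have $\vartheta/M\le\theta_j\le M\vartheta$ for all $j$, and $\lambda_{\min}(\sum_j\pi_j\pi_j^\top)\ge n/M$. The entries of $P$ lie in $[0,M]$, and $\beta/M\le s_K(P)\le s_2(P)\le M\beta$. Finally, $\sigma=(n\vartheta^2\beta^2)^{-1/2}\to0$.
\end{ass}

\begin{ass}\label{a:pure}
Each $V_k$ has at least $m$ elements, and $\max_k\pi_j(k)\le1-\Delta$ for each mixed node $j$.
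\end{ass}

These two assumptions are in force throughout. With $m=1$ and $\Delta=0$, Assumption \ref{a:pure} says only that pure nodes exist. For fixed $K$, Assumption \ref{a:reg} follows from the hypotheses of \cite[Theorem 6]{BFH}. Their conditions on the leading eigenvector and on the first eigengap are not needed. For studentization and efficiency we also ask that the edge variances do not degenerate.

\begin{ass}\label{a:var}
$H_{jl}(1-H_{jl})\ge\vartheta^2/M$ for all $j\ne l$.
\end{ass}

Constants, including those in $\lesssim$ and $\asymp$, depend only on $K$ and $M$. The constants $C_1,\dots,C_4,C_*\ge1$ and $c_0,c_1,c_2\in(0,1)$ are fixed in the proofs. Asymptotic statements hold along every sequence of models and nodes, and hence uniformly. ``With high probability'' means with probability tending to one. We write $A^+$ for the Moore--Penrose inverse, $\|y\|_A^2=y^\top Ay$, and $Q_b=I-bb^\top$ for a unit vector $b$. Put
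\[
t_j=\theta_j/\vartheta,\qquad \xi_j=t_j\pi_j,\qquad Y=X/\vartheta^2,\qquad \eta=w/\log n .
\]
For large $n$ we have $n^{-1/2}\le\sigma\le w$ and $1/n\le\eta=o(\sigma)$.

\subsection{Estimation procedure}
The procedure has three steps.
\begin{itemize}
\item \textbf{Embedding step}: estimate $z_j=T^{-1}\xi_j$ for some well-conditioned matrix $T$, with negligible bias.
\item \textbf{Vertex Hunting step}: estimate the $K$ extreme rays of the cone generated by the $z_j$.
\item \textbf{Membership Reconstruction step}: express $z_i$ in the basis given by these rays, and normalize.
\end{itemize}
We describe the first step here. Let $\epsilon=1/\log(1/\sigma)$ and $n_1=\lceil\epsilon n\rceil$. Choose disjoint sets $S_1,S_2$ of $n_1$ nodes uniformly at random, and let $S_0$ hold the remaining nodes. Any given node lies in $S_0$ with high probability.

In the bipartite graph between $S_1$ and $S_2$, delete all edges at nodes of degree greater than $2M^3n_1\vartheta^2$. Let $U_1,U_2$ be $\sqrt{n_1}$ times the matrices of the $K$ leading left and right singular vectors of the resulting $S_1\times S_2$ matrix. Write $U_{r,a}^\top$ for row $a$ of $U_r$. For $r=1,2$ and $l\in S_0$, set
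\[
\wh J_r=\frac1{n_1^2}\sum_{a,a'\in S_r}Y_{aa'}U_{r,a}U_{r,a'}^\top,\qquad
\wh g_{r,l}=\frac1{n_1}\sum_{a\in S_r}Y_{al}U_{r,a},\qquad
T_r=\frac1{n_1}\sum_{a\in S_r}\xi_aU_{r,a}^\top .
\]
The matrices $T_r$ are not observed. We take $T=T_2$.

The edges to $S_1$ supply instruments and weights. Let $\wt z_l$ be the projection of $\wh J_1^{-1}\wh g_{1,l}$ onto the ball of radius $C_1$ about the origin. With $\varphi(x)=\max\{x(1-\vartheta^2x),1/M\}$, put
\[
v_{jl}=\varphi(H_{jl}/\vartheta^2),\qquad \wt v_{jl}=\varphi(\wt z_j^\top\wh J_1\wt z_l).
\]
The edges to $S_2$ supply regressors. For $j\in S_0$, a set $E\subset S_0\setminus\{j\}$ and weights $\omega=(\omega_l)_{l\in E}$, define
\begin{equation}\label{eq:iv}
\wh\Upsilon=\sum_{l\in E}\omega_l\wt z_l\wh g_{2,l}^\top,\qquad
\wh z(j,E,\omega)=\wh\Upsilon^{-1}\sum_{l\in E}\omega_l\wt z_lY_{jl}.
\end{equation}
The embedding $\wh z_j$ uses $E=S_0\setminus\{j\}$ and $\omega_l=1/\wt v_{jl}$. With the same choices, its estimated covariance is
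\[
\wh\Omega_j=\vartheta^{-2}\,\wh\Upsilon^{-1}\Big(\sum_{l\in E}\omega_l\wt z_l\wt z_l^\top\Big)\wh\Upsilon^{-\top}.
\]
To describe the error, define
\[
\cI_j=\sum_{l\ne j}\frac{\theta_j^2\theta_l^2}{\vartheta^2v_{jl}}P\pi_l\pi_l^\top P,\qquad
\delta_j=\cI_j^{-1}\sum_{l\ne j}\frac{\theta_j\theta_l}{\vartheta^2v_{jl}}P\pi_lW_{jl},\qquad
\Omega_j=t_j^2T^{-1}\cI_j^{-1}T^{-\top}.
\]
Under Assumption \ref{a:var}, $\vartheta^2v_{jl}=H_{jl}(1-H_{jl})$. Then $\cI_j$ is the Fisher information for $\pi_j$, viewed as a free vector in $\mathbb R^K$, when all other parameters are known.

\begin{thm}\label{thm:embed}
There is an event $\cE$ of probability tending to one on which $\|T\|+\|T^{-1}\|\lesssim1$ and $\|\wh J_2-T^\top PT\|=o(\sigma)$, and such that
\[
\max_j\E\Big[\ind\{\cE,\ j\in S_0\}\Big(\frac{\|T\wh z_j-t_j(\pi_j+\delta_j)\|^2}{\sigma^2}+\frac{\|\wh\Omega_j-\Omega_j\|^2}{\sigma^4}\Big)\Big]\to0 .
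\]
If $w<1$, then $\max_{j\in S_0}\|\wh z_j-z_j\|\le C_2w$ with high probability.
\end{thm}
\begin{proof}See Section \ref{p:embed}.\end{proof}

\section{Vertex Hunting}\label{sec:vh}
Let $\kappa_k=\|T^{-1}e_k\|$ and $b_k=T^{-1}e_k/\kappa_k$. These unit vectors generate the cone, since
\begin{equation}\label{eq:cone}
z_j=t_j\sum_k\pi_j(k)\kappa_kb_k .
\end{equation}
The extreme points among the $\wh z_j$ locate $b_k$ only to accuracy $w$. We instead test, for many vectors $a$, whether $a^\top z_j\ge0$ for all $j$.

Set $d=\lfloor c_1L\rfloor$, $q=\lceil1/w\rceil$ and $N=(2d+1)q$. Choose disjoint sets $R,E_1,\dots,E_N\subset S_0$ uniformly at random, with $|R|=\lfloor n/3\rfloor$ and $|E_s|=\lfloor n/(3N)\rfloor$. For $j\in R$, let $\wh z_{j,s}=\wh z(j,E_s,\one)$. Let $\cG=\{a\in n^{-1}\mathbb Z^K:\|a\|\le1/C_1\}$. For $a\in\cG$ and $1\le r\le2d+1$, define
\[
u_j(a)=(1-a^\top z_j)^q,\qquad
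\wh\mu_r(a)=\frac1{|R|}\sum_{j\in R}\prod_{s=1}^{rq}(1-a^\top\wh z_{j,s}).
\]
Thus $\wh\mu_r(a)$ estimates the $r$th moment of the numbers $u_j(a)$, which lie in $[0,1]$ under the null hypothesis. We \emph{accept} $a$ if both conditions below hold, and \emph{reject} it otherwise.
\begin{itemize}
\item[(T1)] Either $w=1$, or $\min_{j\in S_0}a^\top\wh z_j\ge-C_2w$.
\item[(T2)] Some probability measure on $\{0,1/n,\dots,1\}$ has its $r$th moment within $n^{-1/7}$ of $\wh\mu_r(a)$ for every $1\le r\le2d+1$.
\end{itemize}
Condition (T2) is a linear feasibility problem. Call community $k$ \emph{abundant} if $|V_k|\ge ne^{1-d/6}$.

\begin{lem}\label{lem:test}
With high probability, the following hold for all $a\in\cG$ and $k\in[K]$.
\begin{itemize}
\item[(i)] If $\min_la^\top b_l\ge0$, then $a$ is accepted.
\item[(ii)] If $a$ is accepted, then $a^\top b_k\ge-C(\Delta_*+\eta)$.
\item[(iii)] Suppose that $\Delta\ge C_*\Delta_*$ and that $k$ is abundant. If $a$ is accepted and $\min_{l\ne k}a^\top b_l\ge c_2/2$, then $a^\top b_k\ge-2C\eta$.
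\end{itemize}
\end{lem}
\begin{proof}See Section \ref{p:test}.\end{proof}

We now fit a cone to the test outcomes. The \emph{misfit} of a function $f$ on $\cG'\subset\cG$ is the least $x\ge0$ such that $f\ge-x$ at the accepted points of $\cG'$ and $f\le x$ at its rejected points. Let $\mathcal U$ be a $1/n$-net of the unit sphere with $O(n^{K-1})$ points.

\begin{alg}[Vertex hunting by tests]\label{alg}\leavevmode
\begin{enumerate}
\item Among matrices $\wt B=[\wt b_1,\dots,\wt b_K]$ with columns in $\mathcal U$ and $\|\wt B^{-1}\|\le C_3$, choose one that minimizes the misfit of $a\mapsto\min_ka^\top\wt b_k$ on $\cG$.
\item For each $k$, choose $\check b_k\in\mathcal U$ to minimize the misfit of $a\mapsto a^\top\check b_k$ on $\cG_k=\{a\in\cG:\min_{l\ne k}a^\top\wt b_l\ge c_2\}$.
\item Put $\wh r_j=\wh z_j/\|\wh z_j\|$ and $\wh V_k=\{j\in S_0:\|\wh r_j-\check b_k\|\le C_4w\}$. If $w\le c_0$ and $1\le|\wh V_k|\le ne^{1-d/6}$, let $\bar b_k$ be the unit vector in the direction of $\sum_{j\in\wh V_k}\wh r_j$, and set
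\[
\wh A_j=\|\wh z_j\|^2(Q_{\bar b_k}\wh\Omega_jQ_{\bar b_k})^+,\qquad
\wh A_{(k)}=\sum_{j\in\wh V_k}\wh A_j,\qquad
\wh b_k=\bar b_k+\wh A_{(k)}^+\sum_{j\in\wh V_k}\wh A_j\wh r_j .
\]
Otherwise set $\wh b_k=\check b_k$ and $\wh A_{(k)}=0$.
\end{enumerate}
\end{alg}

Step 3 is a weighted form of the averaging of pure nodes in \cite{BFH}. The weights give efficiency when there are few pure nodes. For $j\in V_k$, let
\[
\cI_j^\circ=\cI_j-\frac{\cI_je_ke_k^\top\cI_j}{e_k^\top\cI_je_k}
\]
be the information that remains when $\theta_j$ is unknown. Define
\[
\cJ_k=\sum_{j\in V_k}\cI_j^\circ,\qquad Z_k=I-e_ke_k^\top P,\qquad
\Lambda_k=Z_k\cJ_k^+Z_k^\top,\qquad h_k=\Lambda_k\sum_{j\in V_k}\cI_j^\circ\delta_j .
\]
Our main condition is
\begin{equation}\label{eq:main}
\Delta_*\,\ind\{\Delta<C_*\Delta_*\}=o(\sigma).
\end{equation}
It holds if $\Delta\ge C_*\Delta_*$. It also holds for every $\Delta\ge0$ if $\Delta_*=o(\sigma)$.

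\begin{thm}\label{thm:vertex}
If $\Delta_*\le c_0$, the estimated communities can be relabelled so that $\max_k\|\wh b_k-b_k\|\lesssim\Delta_*+\eta$ with high probability. Under \eqref{eq:main}, with this labelling,
\[
\frac{T\wh b_k}{(\wh b_k^\top\wh J_2\wh b_k)^{1/2}}=e_k+h_k+o_P(\sigma),\qquad k\in[K].
\]
\end{thm}
\begin{proof}See Section \ref{p:vertex}.\end{proof}

\section{Membership Reconstruction}\label{sec:mr}
Let $\wh B$ be the matrix with columns $\wh b_k/(\wh b_k^\top\wh J_2\wh b_k)^{1/2}$, and put
\[
\wh t_i=\one^\top\wh B^{-1}\wh z_i,\qquad \wh\pi_i=\wh B^{-1}\wh z_i/\wh t_i .
\]
If $i\notin S_0$, if some operation is undefined, or if the result has norm greater than $2$, we set $\wh\pi_i=\one/K$ and use the identity as its estimated covariance. From now on the labels are those of Theorem \ref{thm:vertex}. Let $D_i=I-\pi_i\one^\top$.

\begin{thm}\label{thm:exp}
For every node $i$ we have $\|\wh\pi_i-\pi_i\|=O_P(\sigma+\Delta_*)$. Under \eqref{eq:main},
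\begin{equation}\label{eq:exp}
\wh\pi_i-\pi_i=D_i\Big(\delta_i-\sum_{k=1}^K\pi_i(k)h_k\Big)+o_P(\sigma),
\end{equation}
and in particular $\|\wh\pi_i-\pi_i\|=O_P(\sigma)$.
\end{thm}
\begin{proof}See Section \ref{p:exp}.\end{proof}

The leading term is linear in $W$. Its first part comes from the edges of node $i$, and its second from the edges of the pure nodes. The term $h_k$ is negligible when $|V_k|\to\infty$.

\begin{rem}\label{rem:size}
Since $\log^2(e+x)\lesssim\sqrt x$ for $x\ge1$, definition \eqref{eq:crit} gives
\[
\Delta_*\lesssim\sigma\,\frac{\log^2(en/m)}{\log^{3/2}n},
\]
and the two sides have the same order when $\sigma^2\log n\lesssim1$. Hence $\log(n/m)=o(\log^{3/4}n)$ implies \eqref{eq:main} with $\Delta=0$, however slowly $\sigma$ tends to zero.
\end{rem}

\section{Distributional Theory and Rank Inference}\label{sec:dist}
For nodes $i,i'$, define the $K\times K$ matrix
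\begin{equation}\label{eq:Sigma}
\Sigma_{ii'}=D_i\Big(\ind\{i=i'\}\,\cI_i^{-1}+\sum_k\pi_i(k)\pi_{i'}(k)\Lambda_k\Big)D_{i'}^\top .
\end{equation}
We obtain $\wh\Sigma_{ii'}$ by replacing $\pi$ with $\wh\pi$, the matrix $\cI_i^{-1}$ with $\wh t_i^{-2}\wh B^{-1}\wh\Omega_i\wh B^{-\top}$, and $\Lambda_k$ with
\[
\wh\Lambda_k=\frac{\wh Z_k\wh B^{-1}\wh A_{(k)}^+\wh B^{-\top}\wh Z_k^\top}{\wh b_k^\top\wh J_2\wh b_k},\qquad
\wh Z_k=I-e_ke_k^\top\wh B^\top\wh J_2\wh B .
\]

\begin{thm}\label{thm:clt}
Suppose that Assumption \ref{a:var} and \eqref{eq:main} hold. Let $(i_1,k_1),\dots,(i_r,k_r)$ be a fixed number of distinct pairs, where the nodes are mixed and no node appears with all $K$ labels. Let $\Sigma$ and $\wh\Sigma$ be the $r\times r$ matrices with entries $(\Sigma_{i_ai_b})_{k_ak_b}$ and $(\wh\Sigma_{i_ai_b})_{k_ak_b}$. Then all eigenvalues of $\Sigma$ are of order $\sigma^2$, $\wh\Sigma=\Sigma+o_P(\sigma^2)$, and
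\[
\wh\Sigma^{-1/2}\big(\wh\pi_{i_a}(k_a)-\pi_{i_a}(k_a)\big)_{a\le r}\ \Rightarrow\ \mathcal N(0,I_r).
\]
For every node $i$, pure or mixed, the interval $\wh\pi_i(k)\pm\Phi^{-1}(1-\alpha/2)(\wh\Sigma_{ii})_{kk}^{1/2}$ covers $\pi_i(k)$ with probability at least $1-\alpha-o(1)$.
\end{thm}
\begin{proof}See Section \ref{p:clt}.\end{proof}

\begin{rem}
The inputs $\vartheta$ and $\beta$ are needed only up to constant factors. Under Assumption \ref{a:var}, neither the linear term in \eqref{eq:exp} nor $\Sigma$ depends on the choice of $(\vartheta,\beta,M)$. After enlarging $M$, one may therefore use any estimates of $\vartheta$ and $\beta$ that are within fixed factors with high probability, rounded to powers of two in $(0,1]$. Only boundedly many values then occur, and the expansion and the consistency of $\wh\Sigma$ hold for each of them.
\end{rem}

\begin{exa}
For two mixed nodes, Theorem \ref{thm:clt} gives a normal test of $\pi_i(k)\le\pi_j(k)$. It also gives a $\chi^2_{K-1}$ test of the hypothesis $\pi_i=\pi_j$ studied in \cite{FFHL}.
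\end{exa}

\begin{exa}
Consider the rank $1+\#\{j:\pi_j(k)>\pi_i(k)\}$ of node $i$ in community $k$. The counting argument of \cite{BFH} needs simultaneous coverage for all nodes. Marginal coverage is enough if we allow a slack $\gamma n$, for any fixed $\gamma\in(0,1)$. Let $[p_j^-,p_j^+]$ be the intervals of Theorem \ref{thm:clt} at level $1-\alpha\gamma/2$. By Markov's inequality, with probability at least $1-\alpha-o(1)$, interval $i$ covers and at most $\gamma n$ intervals fail. On that event the rank lies in
\[
\big[\,1+\#\{j:p_j^->p_i^+\}-\gamma n,\ \ n-\#\{j:p_j^+<p_i^-\}+\gamma n\,\big].
\]
This remains valid for degrees below $\log n$.
\end{exa}

\section{Lower Bounds}\label{sec:lower}
For given $\vartheta$ and $\beta$, let $\cP(M,m,\Delta)$ be the class of models satisfying Assumptions \ref{a:reg}--\ref{a:var} in which node $n$ is mixed and $\pi_k(k)\ge1/2+1/M$ for $k\in[K]$. The last requirement names the communities, so that $\pi_n(1)$ is well defined. In this class our estimator can read its labels from $\wh\pi_1,\dots,\wh\pi_K$.

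A possibly randomized estimator $\wt\pi$ of $\pi_n(1)$ is \emph{uniformly asymptotically normal with scale $\tau$} on a class $\cP$ if
\[
\sup_{\cP}\sup_x\big|\PP\{\wt\pi-\pi_n(1)\le\tau x\}-\Phi(x)\big|\to0 .
\]
Here $\tau>0$ may depend on the model. Under \eqref{eq:main}, $\wh\pi_n(1)$ has this property with $\tau^2=(\Sigma_{nn})_{11}\asymp\sigma^2$.

\begin{thm}\label{thm:lower}
Let $M$ be large enough in terms of $K$, let $m\le n/(50K)$, and suppose that $\Delta\le c_*\Delta_*$ with $c_*=144^{-2}$. Write $\cP=\cP(M,m,\Delta)$.
\begin{itemize}
\item[(a)] For some $c>0$,
\[
\liminf_{n}\ \inf_{\wt\pi}\ \sup_{\cP}\ \PP\{|\wt\pi-\pi_n(1)|\ge c(\sigma+\Delta_*)\}\ge1/3 .
\]
\item[(b)] If an estimator is uniformly asymptotically normal on $\cP$ with scale $\tau$, then $\Delta_*=o(\sup_\cP\tau)$.
\end{itemize}
\end{thm}
\begin{proof}See Section \ref{p:lower}.\end{proof}

For $m>n/(50K)$, condition \eqref{eq:main} holds automatically. So \eqref{eq:main} is necessary for every $m$, up to the constant $C_*$. When no separation is assumed, the constant plays no role. Theorems \ref{thm:exp}--\ref{thm:lower} and Remark \ref{rem:size} then give an exact criterion.

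\begin{cor}
Let $M$ and $m$ be as in Theorem \ref{thm:lower}. On $\cP(M,m,0)$ the minimax rate, in probability, is $\sigma+\Delta_*$. A uniformly asymptotically normal estimator with scale $O(\sigma)$ exists if and only if $\Delta_*=o(\sigma)$. When $n\vartheta^2\beta^2\gtrsim\log n$, this is the condition
\[
\log(n/m)=o(\log^{3/4}n).
\]
\end{cor}

Finally, the variance \eqref{eq:Sigma} is the smallest possible, including the part due to the unknown vertices. As usual for an information bound, we exclude the boundary of the parameter space.

\begin{thm}\label{thm:eff}
Consider a sequence of models in $\cP(M,m,\Delta)$ such that $\sigma^{-1}\min\{\pi_j(k):j\text{ mixed},\,k\in[K]\}\to\infty$. If $\wt\pi$ is uniformly asymptotically normal on $\cP(2M,m,\Delta/2)$ with scale $\tau$, then along this sequence
\[
\liminf_n\ \tau^2/(\Sigma_{nn})_{11}\ge1 .
\]
\end{thm}
\begin{proof}See Section \ref{p:eff}.\end{proof}

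\section{Proof Outline}\label{sec:outline}
The upper bounds rest on an exact representation of the estimator \eqref{eq:iv}. Its bias is small enough for us to multiply $N$ such estimators and still recover moments. We begin with a deterministic fact.

\begin{lem}\label{lem:P}
Let $\pi$ be a probability vector. If $\pi^\top Px=0$, then $\|Px\|\lesssim\beta\|x\|$. If $\pi^\top y=0$, then $\|P^{-1}y\|\asymp\|y\|/\beta$.
\end{lem}
\begin{proof}
By the Perron--Frobenius theorem and $s_2(P)\le M\beta$, we have $P=uu^\top+O(\beta)$ with $u\ge0$. The unit diagonal gives $|u_k-1|\le|u_k^2-1|\lesssim\beta$, so $P=\one\one^\top+O(\beta)$. If $\pi^\top Px=0$, then $Px=(I-\one\pi^\top)(P-\one\one^\top)x$, which proves the first claim. For the second, take $x=P^{-1}y$ and use $\|P^{-1}\|\le M/\beta$.
\end{proof}

We record some consequences. The matrix $G_j=n^{-1}\sum_{l\ne j}\xi_l\xi_l^\top/v_{jl}$ has eigenvalues of order one, and
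\begin{equation}\label{eq:G}
\cI_j=n\vartheta^2t_j^2\,PG_jP,\qquad t_j\delta_j=\frac1{n\vartheta^2}P^{-1}G_j^{-1}\sum_{l\ne j}\frac{\xi_lW_{jl}}{v_{jl}} .
\end{equation}
Hence
\begin{equation}\label{eq:Isize}
\|\cI_j^{-1}\|\lesssim\sigma^2,\qquad y^\top\cI_j^{-1}y\asymp\sigma^2\|y\|^2\ \text{ if $y$ is orthogonal to a probability vector.}
\end{equation}
For a positive definite $\Omega$ and a unit vector $b$, the Schur complement formula reads
\begin{equation}\label{eq:schur}
y^\top(Q_b\Omega Q_b)^+y=\min_{t\in\mathbb R}\|y-tb\|_{\Omega^{-1}}^2 .
\end{equation}
So for $j\in V_k$, the matrix $\cI_j^\circ=(Q_{e_k}\cI_j^{-1}Q_{e_k})^+$ has kernel $\mathbb Re_k$, and its other eigenvalues are of order $\sigma^{-2}$. The coefficient of each $W_{jl}$ in $\delta_j$ is $O(\beta\sigma^2)$, and two different rows share only one edge. Therefore
\begin{equation}\label{eq:sizes}
\E\|\delta_j\|^2\lesssim\sigma^2,\qquad \|\Cov(\delta_j,\delta_l)\|\lesssim\frac{\sigma^2}n\ \ (j\ne l),\qquad \|\Lambda_k\|+\E\|h_k\|^2\lesssim\frac{\sigma^2}{|V_k|}.
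\end{equation}

Next consider the random sets. We have $n_1\ge n/\log n$, $\sigma^2/\epsilon\to0$ and $|E_s|\gtrsim\sqrt{n/\log n}$. An abundant community has at least $n^{5/6}$ pure nodes. With high probability:
\begin{itemize}
\item[(S1)] $\lambda_{\min}(|S|^{-1}\sum_{l\in S}\xi_l\xi_l^\top)\gtrsim1$ for $S=S_0,S_1,S_2,E_1,\dots,E_N$;
\item[(S2)] $|V_k\setminus S_0|\le\sqrt\epsilon\,|V_k|$ for every $k$;
\item[(S3)] $|V_k\cap R|\ge|V_k|/4$ for every abundant $k$.
\end{itemize}
Here (S2) is Markov's inequality, and the other two follow from Hoeffding's inequality for sampling without replacement. In the proofs of the upper bounds we condition on sets with these properties. All estimates are uniform over such sets.

We reveal the edges in stages. Let $\cF_0$ be generated by the edges within $S_1\cup S_2$. Add the edges between $S_1$ and $S_0$ to get $\cF_1$, and then those between $S_2$ and $S_0$ to get $\cF_2$. The instruments and weights are $\cF_1$-measurable. The edges within $S_0$ are independent of $\cF_2$. Put $\chi_l=\|\wt z_l-T_1^{-1}\xi_l\|$.

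\begin{lem}\label{lem:pilot}
There is an event $\cE_0\in\cF_0$ of probability tending to one on which, for $r=1,2$,
\[
\|T_r\|+\|T_r^{-1}\|\lesssim1,\qquad \max_j\|T_r^{-1}\xi_j\|\le C_1,\qquad \|\wh J_r-T_r^\top PT_r\|\le\beta\sigma n^{-1/3},
\]
and $\max_{l\in S_0}\E[\chi_l^2\mid\cF_0]\lesssim\sigma^2/\epsilon$.
\end{lem}
\begin{proof}See Section \ref{p:pilot}.\end{proof}

For a pair $(E,\omega)$, write $\nu=\sigma^2n/|E|$ and $\Gamma=|E|^{-1}\sum_{l\in E}\omega_l\wt z_l\xi_l^\top$.

\begin{lem}\label{lem:iv}
There is an event $\cE\subset\cE_0$ in $\cF_2$, of probability tending to one, on which the following hold for all pairs $(E,\omega)$ used by the procedure. We have $|E|^{-1}\sum_{l\in E}\chi_l^2=o(1)$, $\|\Gamma^{-1}\|\lesssim1$, and
\[
T\wh\Upsilon^{-1}=|E|^{-1}(I+F)P^{-1}\Gamma^{-1},\qquad \|F\|\lesssim(\sqrt\nu+\nu)\,n^{-1/2}\log^{3/2}n,
\]
where $F$ is $\cF_2$-measurable. Consequently
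\begin{equation}\label{eq:rep}
T\wh z(j,E,\omega)=(I+F)(\xi_j+\zeta),\qquad
\zeta=\frac1{|E|\vartheta^2}P^{-1}\Gamma^{-1}\sum_{l\in E}\omega_l\wt z_lW_{jl}.
\end{equation}
Given $\cF_2$, the terms of $\zeta$ are independent and centered. Each is $O(\nu)$, and their total variance is $O(\nu)$.
\end{lem}
\begin{proof}See Section \ref{p:iv}.\end{proof}

Theorem \ref{thm:embed} follows by comparing $\zeta$ with \eqref{eq:G}. Lemma \ref{lem:test} follows by applying Chebyshev polynomials to the next moment bound.

\begin{lem}\label{lem:mom}
If $c_1$ is small enough, then with high probability
\[
\Big|\wh\mu_r(a)-\frac1{|R|}\sum_{j\in R}u_j(a)^r\Big|\le n^{-1/6}
\]
for all $1\le r\le2d+1$ and all $a\in\cG$ such that
\begin{equation}\label{eq:range}
\min_{j\in S_0}a^\top z_j\ge-2C_2w .
\end{equation}
\end{lem}
\begin{proof}See Section \ref{p:mom}.\end{proof}

For Theorem \ref{thm:lower} we draw most node positions from one of two laws that have the same first moments and different endpoints. The edges among these nodes make a direct likelihood calculation difficult. We avoid it by changing the law of one node at a time, at a cost of $O(n^{-2})$ in total variation per node.

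\section{Proofs}\label{sec:proofs}
The constants are chosen in the order $C_1,C_2,c_1,C_3,c_2,C_4,c_0,C_*$. Let $B=[b_1,\dots,b_K]$. We take $C_3$ so that $\|B^{-1}\|\le C_3/2$ on $\cE_0$, and $c_2=1/(4\sqrt K\,C_1C_3)$. Throughout, $n$ is large.

\subsection{Proof of Lemma \ref{lem:pilot}}\label{p:pilot}
We use the following result \cite[Theorem 2.1]{LLV}. Consider a graph on $n'$ nodes with independent edges of probabilities $p_{jl}$, and let $d_0=n'\max p_{jl}$. With probability at least $1-1/n'$, whenever the edges at a set of at most $10n'/d_0$ nodes are deleted and the maximal remaining degree is $d_1$, the new adjacency matrix is within $O(\sqrt{d_0}+\sqrt{d_1})$ of $(p_{jl})$ in spectral norm.

Apply this to the bipartite graph between $S_1$ and $S_2$, and put $\bar d=2M^3n_1\vartheta^2\to\infty$. Then $d_0\le\bar d$, and all expected degrees are at most $\bar d/2$. A given degree exceeds $\bar d$ with probability at most $e^{-\bar d/6}$. By Markov's inequality, at most $2n_1/\bar d$ nodes are trimmed with high probability. The trimmed matrix is then within $O(\sqrt{n_1}\vartheta)$ of $\vartheta^2\Xi_1P\Xi_2^\top$, where $\Xi_r$ has rows $\xi_a^\top$, $a\in S_r$.

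By (S1), the latter matrix has rank $K$, and its $K$th singular value is $\gtrsim n_1\vartheta^2\beta$. Wedin's theorem shows that the principal angles between the column spaces of $U_r$ and $\Xi_r$ are $O(\sigma/\sqrt\epsilon)=o(1)$. So $T_r=n_1^{-1}\Xi_r^\top U_r$ has singular values of order one. This fixes $C_1$.

The matrix $U_r$ is independent of the edges within $S_r$, and $\sum_a\|U_{r,a}\|^2=Kn_1$. Given $U_r$, the bias of $\wh J_r$ for $J_r=T_r^\top PT_r$ comes from the missing diagonal and is $O(1/n_1)$. Its entries have standard deviation $O(1/(n_1\vartheta))$. Both are $O(\beta\sigma n^{-1/2}\log n)$, so Chebyshev's inequality gives the bound on $\wh J_r$. In particular $\|\wh J_1^{-1}\|\lesssim1/\beta$.

Given $\cF_0$, the vector $\wh g_{1,l}$ has mean $T_1^\top P\xi_l=J_1T_1^{-1}\xi_l$ and total variance $O(1/(n_1\vartheta^2))=O(\beta^2\sigma^2/\epsilon)$. Also
\[
\wh J_1^{-1}\wh g_{1,l}-T_1^{-1}\xi_l=\wh J_1^{-1}\big[(\wh g_{1,l}-T_1^\top P\xi_l)+(J_1-\wh J_1)T_1^{-1}\xi_l\big].
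\]
Projection onto a ball that contains $T_1^{-1}\xi_l$ cannot increase this error. The last bound follows. \qed

\subsection{Proof of Lemma \ref{lem:iv}}\label{p:iv}
The procedure uses at most $2n$ pairs $(E,\omega)$. Since $N\lesssim\sigma^{-1}\log n$, each has $\nu\lesssim\sigma\log n$. On $\cE_0$ all weights are of order one.

Given $\cF_0$, the $\chi_l$ are independent and bounded by $2C_1$. Hoeffding's inequality gives $|E|^{-1}\sum_{l\in E}\chi_l^2\le C\sigma^2/\epsilon+n^{-1/5}$ for all the sets $E$, with high probability. Then
\[
\Gamma=T_1^{-1}|E|^{-1}\sum_{l\in E}\omega_l\xi_l\xi_l^\top+o(1),
\]
and (S1) gives $\|\Gamma^{-1}\|\lesssim1$. Next,
\[
|E|^{-1}\wh\Upsilon=\Gamma PT+\Psi,\qquad
\Psi=\frac1{|E|n_1\vartheta^2}\sum_{l\in E}\sum_{a\in S_2}\omega_l\wt z_lU_{2,a}^\top W_{al}.
\]
Given $\cF_1$, the terms of $\Psi$ are independent and centered. Their total variance is $O(\beta^2\nu/n_1)$. Each is $O(\beta^2\nu/\sqrt{n_1})$, because $\|U_{2,a}\|\le\sqrt{n_1}$. Bernstein's inequality and a union bound give, with high probability and for all pairs,
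\[
\|\Psi\|/\beta\lesssim(\sqrt\nu+\nu)\,n_1^{-1/2}\log n=o(1).
\]
Define $F$ by $I+F=(I+P^{-1}\Gamma^{-1}\Psi T^{-1})^{-1}$. This gives the formula for $T\wh\Upsilon^{-1}$ and the bound on $F$. Since $Y_{jl}=\xi_l^\top P\xi_j+W_{jl}/\vartheta^2$, we obtain \eqref{eq:rep}. Each term of $\zeta$ is $O(1/(|E|\vartheta^2\beta))=O(\beta\nu)$, and the total variance is $O(1/(|E|\vartheta^2\beta^2))=O(\nu)$. \qed

\subsection{Proof of Theorem \ref{thm:embed}}\label{p:embed}
Work on the event $\cE$ of Lemma \ref{lem:iv}. The bounds on $T$ and $\wh J_2$ are in Lemma \ref{lem:pilot}. Write $F_j,\Gamma_j,\zeta_j$ for the quantities that belong to $\wh z_j$. Here $|E|=(1-o(1))n$ and $\nu\asymp\sigma^2$, so $\max_j\|F_j\|=o(\sigma)$. Bernstein's inequality gives $\max_j\|\zeta_j\|\lesssim\sigma\sqrt{\log n}+\sigma^2\log n$ with high probability. This is $O(w)$ when $w<1$, which proves the last claim and fixes $C_2$.

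The function $\varphi$ is Lipschitz on bounded sets, so $|\wt v_{jl}-v_{jl}|\lesssim\chi_j+\chi_l+o(1)$. Averaging over $l$ gives $\Gamma_j=T_1^{-1}G_j+O(\chi_j)+o(1)$. Both $\Gamma_j$ and $T_1^{-1}G_j$ have bounded inverses, so
\begin{equation}\label{eq:coef}
\Gamma_j^{-1}\wt z_l=G_j^{-1}\xi_l+O(\chi_j+\chi_l)+o(1).
\end{equation}
Now compare \eqref{eq:rep} with \eqref{eq:G}. The terms of $\zeta_j-t_j\delta_j$ with $l\in S_0$ have a sum whose second moment given $\cF_2$ is $\lesssim\sigma^2(\chi_j^2+o(1))$. The terms with $l\notin S_0$ have deterministic coefficients, and their sum has second moment $O(\epsilon\sigma^2)$. Since $\E[\ind_{\cE_0}\chi_j^2]=o(1)$, the bound on $\wh z_j$ follows.

With $\wt G_j=|E|^{-1}\sum_{l\in E}\wt z_l\wt z_l^\top/\wt v_{jl}$, Lemma \ref{lem:iv} gives
\[
T\wh\Omega_jT^\top=\frac{P^{-1}\Gamma_j^{-1}\wt G_j\Gamma_j^{-\top}P^{-1}}{n\vartheta^2}+o(\sigma^2),\qquad
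T\Omega_jT^\top=\frac{P^{-1}G_j^{-1}P^{-1}}{n\vartheta^2}.
\]
By \eqref{eq:coef}, $\Gamma_j^{-1}\wt G_j\Gamma_j^{-\top}=G_j^{-1}+O(\chi_j)+o(1)$. This proves the bound on $\wh\Omega_j$.

We note one more consequence. On $\cE$, the matrix $\Gamma_j^{-1}\wt G_j\Gamma_j^{-\top}$ has eigenvalues of order one for every $j$. If $y\perp b_k$, then $T^{-\top}y\perp e_k$. Hence Lemma \ref{lem:P} gives, for all $j\in S_0$ and all $k$,
\begin{equation}\label{eq:Omega}
\|\wh\Omega_j\|\lesssim\sigma^2,\qquad y^\top\wh\Omega_jy\gtrsim\sigma^2\|y\|^2\quad\text{for }y\perp b_k .
\end{equation}
This completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:mom}}\label{p:mom}
Condition on $\cF_2$ and work on $\cE$. Fix $a\in\cG$ satisfying \eqref{eq:range}. Since $w\le2/q$, we have $0\le1-a^\top z_j\le1+C/q$ for $j\in R$. All blocks $E_s$ have the same $\nu\asymp N\sigma^2$. From $N\lesssim\sigma^{-1}\log n$ and $\sigma\ge n^{-1/2}$, their matrices $F_s$ satisfy
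\[
N\max_s\|F_s\|\lesssim(n\sigma)^{-1/2}\log^{7/2}n=o(n^{-1/5}).
\]
By \eqref{eq:rep}, the factors $1-a^\top\wh z_{j,s}$ are independent over $(j,s)$, with means $1-a^\top z_j+O(\|F_s\|)$. A telescoping bound for products shows that the bias of $\wh\mu_r(a)$ is at most $(1+C/q)^Nn^{-1/5}\le e^{Cd}n^{-1/5}$.

Let $p=4K+4$. By Rosenthal's inequality, the $i$th absolute central moment of a factor is $O(\nu^{i/2}+\nu^{i-1})=O(\nu+\nu^p)$ for $2\le i\le p$. Expanding the even power $p$ shows that each factor has $L^p$ norm at most $(1+C/q)(1+C\nu)$. So each product in $\wh\mu_r(a)$ has $L^p$ norm at most $e^{Cd}(1+C\nu)^N$.

If $w<1$, then $N\nu\lesssim d^2\sigma^2/w^2=d^2/\log n\le d$. If $w=1$, then $N=2d+1$ and $\nu\lesssim\sigma^2\log n$. In both cases
\[
e^{Cd}(1+C\nu)^N\le(e+\sigma^2\log n)^{C'd}\le n^{C'c_1},
\]
where $C'$ does not depend on $c_1$. Choose $c_1$ so small that this quantity and $2\cdot36^d$ are both at most $n^{1/100}$.

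The Marcinkiewicz--Zygmund inequality now bounds the $L^p$ norm of the centered $\wh\mu_r(a)$ by $Cn^{1/100-1/2}$. A deviation greater than $n^{-1/5}$ thus has probability $O(n^{-p/4})=O(n^{-K-1})$. There are $O(n^K\log n)$ pairs $(a,r)$, and $n^{-1/5}+n^{1/100-1/5}\le n^{-1/6}$. \qed

\subsection{Proof of Lemma \ref{lem:test}}\label{p:test}
Work on the high-probability events of Theorem \ref{thm:embed} and Lemma \ref{lem:mom}, and write $u_j=u_j(a)$. Note that $|a^\top z_j|\le1$ and $\|z_j\|\asymp1$.

\textbf{Part (i).} By \eqref{eq:cone}, $a^\top z_j\ge0$ for all $j$. So (T1) and \eqref{eq:range} hold, and $u_j\in[0,1]$. Rounding the $u_j$, $j\in R$, to multiples of $1/n$ changes their empirical moments by at most $(2d+1)/n$. Lemma \ref{lem:mom} then gives (T2).

\textbf{A consequence of acceptance.} Suppose from now on that $a$ is accepted. Then \eqref{eq:range} holds, by (T1) if $w<1$ and trivially if $w=1$. Let $\cT_d$ be the Chebyshev polynomial of degree $d$. For $\lambda\in[1,2]$, put
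\[
f_\lambda(u)=(1-u)\,\cT_d(\lambda u)^2 .
\]
The absolute values of the coefficients of $\cT_d$ sum to at most $3^d$. Those of $f_\lambda$ therefore sum to at most $2\cdot36^d\le n^{1/100}$. Since $f_\lambda\ge0$ on $[0,1]$, condition (T2) and Lemma \ref{lem:mom} imply
\begin{equation}\label{eq:positive}
|R|^{-1}\sum_{j\in R}f_\lambda(u_j)\ge-2n^{1/100-1/7}\ge-1 .
\end{equation}
For an abundant $k$, define
\[
\ell_k=\max\{\log(en/|V_k|),\log\log n\}\le d/6,\qquad \gamma_k=(6\ell_k/d)^2 .
\]
Then $e^{-2\ell_k}\le\log^{-2}n\le\gamma_k\le1$. Since $L\gtrsim\log n/\log\log n$, we also have $w\gamma_k\lesssim\Delta_*+\eta$. Moreover,
\[
\cT_d(1+\gamma_k)\ge\tfrac12(1+\sqrt{\gamma_k})^d\ge\tfrac12e^{d\sqrt{\gamma_k}/2}=\tfrac12e^{3\ell_k}.
\]
We claim that no $\lambda\in[1,2]$ satisfies
\begin{equation}\label{eq:forbidden}
f_\lambda(u_j)\le1\ \ (j\in R\setminus V_k),\qquad
u_j\ge1+e^{-2\ell_k}\ \text{ and }\ \lambda u_j\ge1+\gamma_k\ \ (j\in R\cap V_k).
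\end{equation}
Indeed, (S3) gives $|R\cap V_k|\ge e^{-\ell_k}|R|$. Under \eqref{eq:forbidden}, the left side of \eqref{eq:positive} would thus be at most $1-e^{-\ell_k}e^{-2\ell_k}e^{6\ell_k}/4<-1$.

\textbf{Part (ii).} If $k$ is not abundant, then $\ell>d/6$, so $\Delta_*\asymp w$. The claim follows from \eqref{eq:range} at a node of $V_k\cap S_0$, which exists by (S2). Now let $k$ be abundant, and suppose that $a^\top b_k<-C(\Delta_*+\eta)$ with $C$ large. For $j\in V_k$ we get $a^\top z_j\le-w\gamma_k$, and so $u_j\ge1+qw\gamma_k\ge1+\gamma_k$. Since $f_1\le1$ on $[0,\infty)$, \eqref{eq:forbidden} holds with $\lambda=1$. This is a contradiction.

\textbf{Part (iii).} Suppose that $a^\top b_k<-2C\eta$, with $C$ as in (ii). Then (ii) gives $\eta\le\Delta_*$ and $a^\top b_k\ge-2C\Delta_*$. Every $j\notin V_k$ has $1-\pi_j(k)\ge\Delta$. By \eqref{eq:cone}, if $C_*$ is large,
\[
a^\top z_j\ge c\Delta-C'\Delta_*\ge w\gamma_k\qquad(j\notin V_k).
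\]
For these nodes $u_j\le e^{-\gamma_k}\le1/(1+\gamma_k)$. With $\lambda=1+\gamma_k$, it follows that $f_\lambda(u_j)\le1$. For $j\in V_k$ we have $u_j\ge1+cq\eta\ge1+c/\log n\ge1+e^{-2\ell_k}$. So \eqref{eq:forbidden} holds, again a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:vertex}}\label{p:vertex}
We take $C_*\ge1/c_0$, so that \eqref{eq:main} implies $\Delta_*\le c_0$ for large $n$. Put $\varrho=\Delta_*+\eta$, which is as small as we need once $c_0$ is small. Work on the events of Theorem \ref{thm:embed} and Lemma \ref{lem:test}. Each grid point is either accepted or rejected. Hence:
\begin{itemize}
\item[($\dagger$)] If $f$ and $f'$ have misfit at most $x$ on $\cG'$, then no $a\in\cG'$ has $f(a)>x$ and $f'(a)<-x$.
\end{itemize}

\textbf{Step 1.} By Lemma \ref{lem:test}(i) and (ii), the misfit of $B$ is $O(\varrho)$. Rounding its columns to $\mathcal U$ adds at most $1/n$, so the misfit of $\wt B$ is also $O(\varrho)$. Apply ($\dagger$) at the grid point nearest to $cB^{-\top}(e_k+C\varrho\one)$, with $c$ small and $C$ large. It shows that all entries of $\mathsf A=B^{-1}\wt B$ are at least $-O(\varrho)$. By symmetry the same holds for $\mathsf A'=\mathsf A^{-1}$. Both matrices have bounded entries.

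Fix $k$. Since $\sum_l\mathsf A_{kl}\mathsf A'_{lk}=1$, there is an $l$ for which $\mathsf A_{kl}$ and $\mathsf A'_{lk}$ are both bounded below by a positive constant. For $k'\ne k$, every term of the sum $\sum_{l'}\mathsf A_{k'l'}\mathsf A'_{l'k}=0$ is at least $-O(\varrho)$. This forces $|\mathsf A_{k'l}|\lesssim\varrho$. Thus $\wt b_l=\mathsf A_{kl}b_k+O(\varrho)$, and so $\|\wt b_l-b_k\|\lesssim\varrho$ because both are unit vectors. Different $k$ give different $l$. We relabel so that $\|\wt b_k-b_k\|\lesssim\varrho$ for all $k$.

\textbf{Step 2.} Let $\varrho_k=\eta$ if $\Delta\ge C_*\Delta_*$ and $k$ is abundant, and let $\varrho_k=\varrho$ otherwise. Every $a\in\cG_k$ has $\min_{l\ne k}a^\top b_l\ge c_2/2$. By Lemma \ref{lem:test}, $b_k$ has misfit $O(\varrho_k)$ on $\cG_k$, and hence so does $\check b_k$.

Suppose that $x=\|b_k-\check b_k\|>0$. Put $y=(b_k-\check b_k)/x$ and $a_0=4c_2B^{-\top}(\one-e_k)$. Then $\|a_0\|\le1/(2C_1)$, $a_0^\top b_k=0$ and $a_0^\top b_l=4c_2$ for $l\ne k$. So the grid points nearest to $a_0\pm c_2y$ lie in $\cG_k$. Also $y^\top b_k=x/2=-y^\top\check b_k$. At one of the two points $a_0\pm c_2y$, the inner products with $b_k$ and $\check b_k$ therefore have opposite signs and absolute values at least $c_2x/2$. By ($\dagger$),
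\begin{equation}\label{eq:check}
\|\check b_k-b_k\|\lesssim\varrho_k .
\end{equation}

\textbf{Step 3.} Write $V=V_k\cap S_0$. If $w\le c_0$, then $\check b_k$ is within $O(w)$ of $b_k$, and each $\wh r_j$ is within $O(w)$ of $z_j/\|z_j\|$. Choose $C_4$ so that $V\subset\wh V_k$ in this situation. There are two cases.

\emph{Case A: $w>c_0$ or $|V|>ne^{1-d/6}$.} Here $\wh b_k=\check b_k$ and $\wh A_{(k)}=0$, so \eqref{eq:check} gives the first claim. Assume \eqref{eq:main}. If $k$ were not abundant, we would have $w>c_0$ and $\Delta_*\asymp w$. For large $C_*$ this contradicts \eqref{eq:main}, because $\Delta\le1$. So $k$ is abundant and $\varrho_k=o(\sigma)$. By \eqref{eq:sizes}, $h_k=o_P(\sigma)$ and $\Lambda_k=o(\sigma^2)$. Therefore $\wh b_k-b_k=O_P(\sigma)$ and
\begin{equation}\label{eq:target}
\kappa_kZ_kT(\wh b_k-b_k)=h_k+o_P(\sigma),\qquad
\kappa_k^2Z_kT\wh A_{(k)}^+T^\top Z_k^\top=\Lambda_k+o_P(\sigma^2).
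\end{equation}

\emph{Case B: $w\le c_0$ and $|V|\le ne^{1-d/6}$.} By (S2), $\ell\ge d/6-\log2$, so $\Delta_*\asymp w$. If the averaging in Step 3 of Algorithm \ref{alg} is not carried out, \eqref{eq:check} gives the first claim. If it is, then $\bar b_k$ and all $\wh r_j$, $j\in\wh V_k$, are within $O(w)$ of $b_k$. For small $c_0$, \eqref{eq:Omega} shows that each $\wh A_j$ has eigenvalues of order $\sigma^{-2}$ on $\bar b_k^\perp$. Since $\wh A_{(k)}^+\wh A_{(k)}=Q_{\bar b_k}$,
\begin{equation}\label{eq:gls}
\wh b_k-b_k=\tfrac12\|\bar b_k-b_k\|^2\,\bar b_k+\wh A_{(k)}^+\sum_{j\in\wh V_k}\wh A_j(\wh r_j-b_k).
\end{equation}
This is $O(w)=O(\Delta_*)$, which proves the first claim.

Now assume \eqref{eq:main}. Since $\Delta_*\asymp w\ge\sigma$, it gives $\Delta\ge C_*\Delta_*$. By \eqref{eq:cone}, $\|z_j/\|z_j\|-b_k\|\gtrsim1-\pi_j(k)\ge\Delta$ for $j\notin V_k$. For large $C_*$ we conclude that $\wh V_k=V$, so the averaging is carried out.

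For $j\in V_k$ we have $z_j=t_j\kappa_kb_k$. By \eqref{eq:schur},
\[
A_j:=\|z_j\|^2(Q_{b_k}\Omega_jQ_{b_k})^+=\kappa_k^2T^\top\cI_j^\circ T .
\]
For $j\in V$ we also have $\wh r_j-b_k=Q_{b_k}(\wh z_j-z_j)/\|z_j\|+O(\|\wh z_j-z_j\|^2)$. Let $\avg$ denote the average over $V$. Theorem \ref{thm:embed}, \eqref{eq:sizes} and Markov's inequality give
\[
\avg\big(\|\delta_j\|^2+\|\wh z_j-z_j\|^2\big)=O_P(\sigma^2),\qquad
\avg\|\wh r_j-b_k-\kappa_k^{-1}Q_{b_k}T^{-1}\delta_j\|=o_P(\sigma).
\]
In particular $\bar b_k-b_k=O_P(\sigma)$. A positive semidefinite matrix $A$ whose kernel is spanned by the unit vector $b$ satisfies $A^+=(A+bb^\top)^{-1}-bb^\top$. So $A^+$ is Lipschitz in $(A,b)$ when the nonzero eigenvalues are of order one. After rescaling by $\sigma^2$, Theorem \ref{thm:embed} gives $\avg\|\wh A_j-A_j\|^2=o_P(\sigma^{-4})$. Applying the Cauchy--Schwarz inequality in \eqref{eq:gls}, we obtain, with $A=\sum_jA_j$,
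\[
\wh b_k-b_k=\kappa_k^{-1}A^+\sum_jA_jT^{-1}\delta_j+o_P(\sigma),\qquad \wh A_{(k)}^+=A^+ +o_P(\sigma^2).
\]
The sums run over $V$. By (S2) and \eqref{eq:sizes}, extending them to $V_k$ changes the two right sides by $O_P(\sqrt\epsilon\,\sigma)$ and $O(\sqrt\epsilon\,\sigma^2)$. We do so.

Then $A=\kappa_k^2T^\top\cJ_kT$, so $\kappa_k^2TA^+T^\top$ is a generalized inverse of $\cJ_k$. Since $Z_ke_k=0$, we have $Z_k=Z_k\cJ_k^+\cJ_k$, and therefore $\kappa_k^2Z_kTA^+T^\top Z_k^\top=\Lambda_k$. Also $Z_k^\top\cI_j^\circ=\cI_j^\circ$. These identities give \eqref{eq:target} in Case B as well, and again $\wh b_k-b_k=O_P(\sigma)$.

\textbf{Normalization.} In both cases $y=\kappa_kT\wh b_k=e_k+O_P(\sigma)$. Using $\wh J_2=T^\top PT+o(\sigma)$ and $P_{kk}=1$,
\[
\frac{T\wh b_k}{(\wh b_k^\top\wh J_2\wh b_k)^{1/2}}=\frac{y}{(y^\top Py)^{1/2}}+o_P(\sigma)=e_k+Z_k(y-e_k)+o_P(\sigma).
\]
The second claim now follows from \eqref{eq:target}. \qed

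\subsection{Proof of Theorem \ref{thm:exp}}\label{p:exp}
If $\Delta_*>c_0$, the first claim holds because $\|\wh\pi_i\|\le2$. Otherwise Theorem \ref{thm:vertex} gives $T\wh B=I+O(\Delta_*)+o(\sigma)$ with high probability. Theorem \ref{thm:embed} gives $T\wh z_i=t_i(\pi_i+\delta_i)+o_P(\sigma)$. Since $\wh B^{-1}\wh z_i=(T\wh B)^{-1}T\wh z_i$ and $c_0$ is small, the first claim follows.

Under \eqref{eq:main}, $T\wh B=I+[h_1,\dots,h_K]+o_P(\sigma)$. Hence
\[
\wh B^{-1}\wh z_i=t_i\Big(\pi_i+\delta_i-\sum_k\pi_i(k)h_k\Big)+o_P(\sigma).
\]
The map $x\mapsto x/\one^\top x$ is scale invariant and has derivative $D_i$ at $\pi_i$. This proves \eqref{eq:exp}. \qed

\subsection{Proof of Theorem \ref{thm:clt}}\label{p:clt}
The linear term in \eqref{eq:exp} is a combination of the $\delta_j$ with deterministic matrix coefficients whose norms have a bounded sum. By \eqref{eq:sizes}, covariances between different $\delta_j$ contribute $O(\sigma^2/n)$. Under Assumption \ref{a:var}, $\Cov(\delta_j)=\cI_j^{-1}$. We have $\cI_j^\circ\cI_j^{-1}\cI_j^\circ=\cI_j^\circ$ and $\Lambda_k\cJ_k\Lambda_k=\Lambda_k$, so $\Cov(h_k)=\Lambda_k+O(\sigma^2/n)$. For mixed nodes, the linear term thus has covariance $\Sigma+O(\sigma^2/n)$.

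Suppose that $y\in\mathbb R^K$ has a zero coordinate. Then $D_i^\top y=y-(\pi_i^\top y)\one$ is orthogonal to $\pi_i$ and has norm of order $\|y\|$. By \eqref{eq:Isize}, $y^\top D_i\cI_i^{-1}D_i^\top y\asymp\sigma^2\|y\|^2$. The terms with $\Lambda_k$ add a positive semidefinite matrix of norm $O(\sigma^2)$. So the eigenvalues of $\Sigma$ are of order $\sigma^2$.

Each $W_{jl}$ is bounded by one and enters the linear term with a coefficient $O(\beta\sigma^2)=o(\sigma)$. Lindeberg's theorem and \eqref{eq:exp} give the normal limit with $\Sigma$ in place of $\wh\Sigma$. Next, $\wh B^{-1}=T+o_P(1)$, $\wh t_i=t_i+o_P(1)$, $\wh Z_k=Z_k+o_P(1)$ and $\wh b_k^\top\wh J_2\wh b_k=\kappa_k^{-2}+o_P(1)$. Together with Theorem \ref{thm:embed} and \eqref{eq:target}, this gives $\wh\Sigma_{ii'}=\Sigma_{ii'}+o_P(\sigma^2)$.

Finally, let $i\in V_k$. Then $D_ie_k=0$, so $D_i\cI_i^{-1}\cI_i^\circ=D_i$. The linear term $D_i(\delta_i-h_k)$ has covariance $D_i(\cI_i^{-1}-\Lambda_k)D_i^\top+O(\sigma^2/n)$. This is at most $\Sigma_{ii}+o(\sigma^2)$, and the diagonal entries of $\Sigma_{ii}$ are of order $\sigma^2$. Every subsequential limit of a studentized coordinate is thus a centered normal law with variance at most one. The coverage claim follows. \qed

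\subsection{Proof of Theorem \ref{thm:lower}}\label{p:lower}
Put $\gamma=c_*\Delta_*$ and $d'=\lceil8L\rceil\le9L$.

\textbf{Two laws with matching moments.} Let $x_0,\dots,x_{d'}$ be the extremal points of $\cT_{d'}$, mapped affinely from $[-1,1]$ to $[2\gamma,2\gamma+w/8]\subset[0,w/4]$. Lagrange interpolation gives numbers $\lambda_i$ with $f(0)=\sum_i\lambda_if(x_i)$ for all polynomials $f$ of degree at most $d'$. Their signs alternate. Taking $f$ to be the transplanted Chebyshev polynomial, and using $\cT_{d'}(1+x)\le e^{d'\sqrt{2x}}$, we get
\[
\sum_i|\lambda_i|=\cT_{d'}(1+32\gamma/w)\le\exp\big(8d'\sqrt{\gamma/w}\big)\le\exp(72\sqrt{c_*}\,\ell)=e^{\ell/2}.
\]
Let $\lambda_i^\pm$ be the positive and negative parts of $\lambda_i$, and let $\bar\lambda=\sum_i\lambda_i^+=1+\sum_i\lambda_i^-$. Let $\nu_0$ put mass $\lambda_i^+/\bar\lambda$ at $x_i$. Let $\nu_1$ put mass $\lambda_i^-/\bar\lambda$ at $x_i$ and mass $1/\bar\lambda\ge e^{-\ell/2}$ at $0$. These probability measures have equal moments up to order $d'$.

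\textbf{Two priors on models.} Let $P_0=(1-\beta/2)\one\one^\top+(\beta/2)I$. Give each node a position $p_j$ in the probability simplex, and set
\[
H_{jl}=\tfrac14\vartheta^2p_j^\top P_0p_l\in[\vartheta^2/8,\vartheta^2/4].
\]
Write $p(u)=(1-u)e_1+ue_2$. Node $n$ sits at $\one/K$. Form $K$ groups of $\lfloor n/(4K)\rfloor$ other nodes, with node $k$ in group $k$. Group $1$ sits at $p(\gamma)$, and group $k\ge2$ at $e_k$. The remaining nodes, at least $n/2$ of them, are called free. Under prior $s\in\{0,1\}$, the free nodes sit at $p(u_j)$ with $u_j$ drawn independently from $\nu_s$.

Under prior 1, the number of nodes at $e_1$ is binomial with mean at least $\sqrt{nm}/(2\sqrt e)\ge2m$. This mean diverges, so there are at least $m$ such nodes with high probability. The model then has $\theta_j=\vartheta/2$, $\pi_j=p_j$ and $P=P_0$. It lies in $\cP$, and $\pi_n(1)=1/K$.

Under prior 0, the pure nodes of community 1 are those in group 1. Let $\kappa^2=p(\gamma)^\top P_0p(\gamma)\in[1-\gamma,1]$ and $B_0=[p(\gamma)/\kappa,e_2,\dots,e_K]=I+O(\gamma)$. The DCMM parameters are $P=B_0^\top P_0B_0$ and $\theta_j\pi_j=(\vartheta/2)B_0^{-1}p_j$, where
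\[
B_0^{-1}x=\Big(\frac{\kappa x_1}{1-\gamma},\ x_2-\frac{\gamma x_1}{1-\gamma},\ x_3,\dots,x_K\Big)^\top .
\]
For each position $x=p_j$, these coordinates are nonnegative and their sum lies in $[\kappa,1]$. For a free node, the first coordinate is at least $1/2$ and the second is at least $\gamma$. So this model also lies in $\cP$ when $M$ is large. It has a fixed value
\[
\pi_n(1)\ge\frac{\kappa}{K(1-\gamma)}\ge\frac1K+\frac{\gamma}{2K}.
\]

\textbf{The priors are indistinguishable.} Change the law of the free nodes from $\nu_0$ to $\nu_1$ one node at a time. When changing node $j$, condition on all other positions. Only the law of row $j$ is affected. Its means have the form $H_{jl}=\alpha_l+u_j\alpha_l'$, with $|\alpha_l'|\le\vartheta^2\beta/8$ and $\alpha_l(1-\alpha_l)\ge3\vartheta^2/32$. Hence $\psi_l=\alpha_l'^2/(\alpha_l(1-\alpha_l))$ satisfies $\sum_l\psi_l\le\sigma^{-2}/6$.

Let $\mathcal L_u$ be the likelihood ratio of row $j$ at $u_j=u$ against $u_j=0$. Under $u_j=0$,
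\begin{equation}\label{eq:kernel}
\E[\mathcal L_u\mathcal L_{u'}]=\prod_l(1+uu'\psi_l)=\sum_{r\ge0}\mathsf e_r(uu')^r,\qquad 0\le\mathsf e_r\le\frac{\sigma^{-2r}}{r!}.
\end{equation}
By the Cauchy--Schwarz inequality, the squared total variation distance between the two mixtures for row $j$ is at most
\[
\sum_r\mathsf e_r\Big(\int u^r\,d(\nu_0-\nu_1)\Big)^2\le\sum_{r>d'}\Big(\frac{ew^2}{\sigma^2r}\Big)^r .
\]
Let $y=\max\{1,\sigma^2\log n\}$. Then $w^2/\sigma^2=y^{-1}\log n$ and $d'\ge8\log n/\log(e+y)$. For $r>d'$,
\[
\frac{ew^2}{\sigma^2r}\le\frac{e\log(e+y)}{8y}\le(e+y)^{-1/2}.
\]
The last inequality holds at $y=1$, and $y^{-1}\sqrt{e+y}\,\log(e+y)$ is decreasing. So the series is $O((e+y)^{-d'/2})=O(n^{-4})$. Each change costs $O(n^{-2})$ in total variation, and the laws of $X$ under the two priors are within $O(1/n)$.

\textbf{Conclusion.} The two values of $\pi_n(1)$ differ by at least $\gamma/(2K)$. So every estimator errs by at least $\gamma/(4K)$ with probability $1/2-o(1)$ at some model of $\cP$.

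For the term $\sigma$ in (a), spread the first $n-1$ nodes evenly over $e_1,\dots,e_K$, with node $k$ at $e_k$. Place node $n$ either at $\one/K$ or at $\one/K+\sigma(e_2-e_1)$. As in \eqref{eq:kernel}, the $\chi^2$ divergence is at most $e^{1/6}-1$, so the total variation distance is below $1/3$. Every estimator errs by at least $\sigma/2$ with probability at least $1/3$ at one of these two models. This proves (a).

For (b), the event $\{\wt\pi\le1/K\}$ has probability $1/2+o(1)$ under prior 1. Under prior 0 its probability is at most $\Phi(-\gamma/(2K\sup_\cP\tau))+o(1)$. The two probabilities differ by $o(1)$, so $\gamma=o(\sup_\cP\tau)$. \qed

\subsection{Proof of Theorem \ref{thm:eff}}\label{p:eff}
We use Bahadur's Neyman--Pearson argument \cite{Bah}, with an alternative that moves node $n$ and the vertices together. Pass to a subsequence along which each $|V_k|$ is constant or diverges. Let $\mathcal K$ be the set of $k$ for which it is constant. By \eqref{eq:sizes}, $\Lambda_k=o(\sigma^2)$ for $k\notin\mathcal K$. Put $s^2=(\Sigma_{nn})_{11}\asymp\sigma^2$ and $y=D_n^\top e_1$.

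For $k\in\mathcal K$ and $j\in V_k$, define
\[
g_k=-\frac{\pi_n(k)\Lambda_ky}s,\qquad \alpha_j=\frac{e_k^\top\cI_jg_k}{e_k^\top\cI_je_k},\qquad x_j=(1-\alpha_j)(e_k+g_k)-e_k .
\]
Set $x_n=\cI_n^{-1}y/s$, and $x_j=0$ for all other nodes. The alternative has edge probabilities
\[
H'_{jl}=\theta_j\theta_l(\pi_j+x_j)^\top P(\pi_l+x_l).
\]

\textbf{The likelihood ratio.} We have $\|g_k\|\lesssim\sigma$ and $e_k^\top Pg_k=0$. By Lemma \ref{lem:P} and \eqref{eq:G}, $\|g_k\|_{\cI_j}\lesssim1$, and so $|\alpha_j|\le\|g_k\|_{\cI_j}/\|e_k\|_{\cI_j}\lesssim(n\vartheta^2)^{-1/2}$. Therefore
\[
\|x_j\|_{\cI_j}^2=\|g_k-\alpha_je_k\|_{\cI_j}^2+o(1)=g_k^\top\cI_j^\circ g_k+o(1).
\]
Summing over the boundedly many perturbed nodes gives
\[
\sum_j\|x_j\|_{\cI_j}^2=s^{-2}\,y^\top\Big(\cI_n^{-1}+\sum_{k\in\mathcal K}\pi_n(k)^2\Lambda_k\Big)y+o(1)\to1 .
\]
In particular $\|Px_j\|\lesssim(n\vartheta^2)^{-1/2}$, so $|H'_{jl}-H_{jl}|\lesssim\vartheta/\sqrt n=o(\vartheta^2)$.

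The likelihood ratio is $\prod_{j<l}(1+\varepsilon_{jl})$, where $\varepsilon_{jl}=(H'_{jl}-H_{jl})W_{jl}/(H_{jl}(1-H_{jl}))$. These variables are independent, centered and uniformly $o(1)$, and each has variance $O(1/n)$. Pairs of perturbed nodes thus contribute $O(1/n)$, and the total variance is $\sum_j\|x_j\|_{\cI_j}^2+O(1/n)\to1$. Hence the log-likelihood ratio converges in law to $\mathcal N(-1/2,1)$.

\textbf{The alternative model.} Let $B'$ have columns $(e_k+g_k)/(1+g_k^\top Pg_k)^{1/2}$, with $g_k=0$ for $k\notin\mathcal K$. The DCMM parameters of $H'$ are $P'=B'^\top PB'$ and $\theta_j'\pi_j'=\theta_jB'^{-1}(\pi_j+x_j)$. Pure nodes stay pure. For mixed nodes $\pi_j'=\pi_j+O(\sigma)$, so by hypothesis each coordinate changes by a factor $1+o(1)$. The entries of $P'$ are positive because all $H'_{jl}$ are. Since $B'=I+O(\sigma)$, the alternative lies in $\cP(2M,m,\Delta/2)$. Moreover,
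\[
\pi_n'(1)-\pi_n(1)=y^\top\Big(x_n-\sum_k\pi_n(k)g_k\Big)+O(\sigma^2)=(1+o(1))s .
\]

The event $\{\wt\pi>\pi_n'(1)\}$ has probability tending to $1/2$ under the alternative. By the Neyman--Pearson lemma and the limit of the likelihood ratio, its probability under the original model is at least $1-\Phi(1)-o(1)$. That probability equals $1-\Phi((1+o(1))s/\tau)+o(1)$. Hence $\limsup s/\tau\le1$. \qed

\end{document}
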